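# On the isoperimetric problem for the biharmonic operator with Neumann boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the disk has the highest fundamental tone among free plates of given area, in the absence of tension. We prove that it is the unique maximiser among all bounded Lipschitz planar domains in two ranges of the Poisson ratio $\sigma\in(-1,1)$: whenever the fundamental mode of the disk is radial, which includes $-1<\sigma\le-3/7$, and for all $\sigma$ close to $1$. For the remaining $\sigma$ we prove the inequality up to a factor $3/2$. In dimension $n\ge3$ the analogous statement is false for some $\sigma$, because thin shells beat the ball.

## 1. Introduction and statement of the main result

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and let $\sigma\in(-1,1)$. The vibrations of a free plate with shape $\Omega$ and Poisson ratio $\sigma$ are described by
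$$
\begin{cases}
\Delta^2u=\mu u&\text{in }\Omega,\\
(1-\sigma)\partial^2_{\nu\nu}u+\sigma\Delta u=0&\text{on }\partial\Omega,\\
(1-\sigma)\operatorname{div}_{\partial\Omega}(D^2u\cdot\nu)_{\partial\Omega}+\partial_\nu\Delta u=0&\text{on }\partial\Omega.
\end{cases}\tag{1.1}
$$
We interpret (1.1) as the eigenvalue problem in $L^2(\Omega)$ for the form $\int_\Omega(1-\sigma)|D^2u|^2+\sigma|\Delta u|^2\,dx$ on $H^2(\Omega)$. The kernel consists of the affine functions, so the eigenvalues are
$$0=\mu_1=\mu_2=\mu_3<\mu_4(\Omega)\le\mu_5(\Omega)\le\cdots .$$
The number $\mu_4(\Omega)$ is the *fundamental tone*. Writing $B$ for the unit disk, we study the inequality
$$|\Omega|^2\mu_4(\Omega)\le\pi^2\mu_4(B).\tag{1.2}$$

For the free membrane, the corresponding inequality is due to Szegő [13] and Weinberger [14]. For the clamped plate the disk is the minimiser, see [10] and the recent proof in [2]. Chasman [5] proved that the ball is the maximiser for the free plate *under positive tension* with $\sigma=0$. Partial results for $\sigma\ne0$ are in [6], and stability is treated in [4]. Those theorems concern the second eigenvalue, which vanishes with the tension, so they give no information on (1.2).

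Less is known without tension. Balls are critical domains [3], and there are non-sharp upper bounds of Kröger type [1, 9]. Provenzano [12] showed that every eigenvalue tends to zero as $\sigma\to1$. Ferraresso and Provenzano [8] identified the limit of the spectrum on thin neighbourhoods $\omega_h$ of closed curves when $\sigma=0$. To our knowledge, (1.2) has not been proved for any value of $\sigma$.

The difficulty lies in the three-dimensional kernel. In Weinberger's method one translates the eigenfunctions of the disk until they are orthogonal to the kernel, and here translations provide too few parameters. Further corrections are needed, and they lower the denominator of the Rayleigh quotient. We control this loss at both ends of the interval of Poisson ratios.

**Theorem 1.1.** *Inequality (1.2) holds for every bounded Lipschitz domain $\Omega\subset\mathbb R^2$, with equality only for disks, in each of the following cases.*

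*(i) The eigenvalue $\mu_4(B)$ has a radial eigenfunction. This is true for every $\sigma\in(-1,-3/7]$.*

*(ii) $\sigma\in(\sigma_0,1)$, where $\sigma_0<1$ is an absolute constant.*

No symmetry, convexity or topological assumption is made on $\Omega$. For arbitrary $\sigma$ we obtain the following bound.

**Theorem 1.2.** *For every $\sigma\in(-1,1)$ and every bounded Lipschitz domain $\Omega\subset\mathbb R^2$,*
$$|\Omega|^2\mu_4(\Omega)\le48\pi^2\min\{1-\sigma,\,2(1+\sigma)\}\le\tfrac32\,\pi^2\mu_4(B).$$
*If $\sigma\ge0$, the factor $3/2$ can be replaced by $4/3$.*

In $\mathbb R^n$ the admissible range is $-1/(n-1)<\sigma<1$, and the fundamental tone is $\mu_{n+2}$. Part (i) of Theorem 1.1 is special to the plane.

**Theorem 1.3.** *Let $n\ge3$ and $K>0$. There is a spherical shell $S\subset\mathbb R^n$, with the volume of the unit ball $B^n$, such that $\mu_{n+2}(S)>K\mu_{n+2}(B^n)$ for all admissible $\sigma$ close enough to $-1/(n-1)$.*

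**Remark 1.4.** We do not prove (1.2) for all $\sigma$, and we do not compute $\sigma_0$. In particular, for $\sigma=0$ and for the Poisson ratios of ordinary materials, Theorem 1.2 is all that we obtain.

**Remark 1.5.** In case (i) the competitors to be excluded are annuli, all of which tie with the disk to leading order as $\sigma\to-1$. In case (ii) the main tool is an exact formula for the area of $\{|z^2+b\bar z+c|<t\}$. It extends to harmonic quadratics the degree-two case of Pólya's inequality for lemniscates [11, 7].

Section 2 studies the spectrum of the disk and proves the area formula. Section 3 proves Theorems 1.1 and 1.2. Section 4 proves Theorem 1.3 and comments on the remaining Poisson ratios.

## 2. Preliminaries and notation

### 2.1. The variational principle

We write $z=x_1+ix_2=re^{i\theta}$, $s=|z|^2$, $dA=dx/\pi$ and $\beta=(1+\sigma)/2\in(0,1)$. Thus $\int g(|z|^2)\,dA=\int_0^\infty g(s)\,ds$. By scaling we assume $|\Omega|=\pi$, that is, $A(\Omega)=1$.

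The energy density of a complex-valued function $F$ is
$$e(F)=(1-\sigma)|D^2F|^2+\sigma|\Delta F|^2=8(1-\beta)\big(|F_{zz}|^2+|F_{\bar z\bar z}|^2\big)+16\beta|F_{z\bar z}|^2 .$$
Let $\mathcal A=\operatorname{span}\{1,z,\bar z\}$, and let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto $\mathcal A$. The min-max principle, applied to real and imaginary parts, gives
$$\mu_4(\Omega)\int_\Omega|F|^2\,dA\le\int_\Omega e(F)\,dA\qquad\text{if }F\in H^2(\Omega),\ \Pi F=0.\tag{2.1}$$
For any continuous real function $W$ and any $k\in\mathbb R$ we also have
$$\int_\Omega W\,dA\le k+\int_{\mathbb C}(W-k)_+\,dA .\tag{2.2}$$
If $\{W=k\}$ is a null set and equality holds in (2.2), then $\Omega=\{W>k\}$ up to a null set.

### 2.2. The radial mode of the disk

For $u=U(s)$ put $v=U'$, $\psi=-v'$ and $m=\beta v-s\psi$. Then $e(u)=16E$, where
$$E=s^2v'^2+2\beta svv'+\beta v^2=m^2+\beta(1-\beta)v^2 .$$
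Hence the lowest positive radial eigenvalue of $B$ is $16\lambda$, with
$$\lambda=\min_U\frac{\int_0^1s^2v'^2\,ds+\beta v(1)^2}{\operatorname{Var}_{[0,1]}U}.$$
Here $\operatorname{Var}_I$ is the variance on an interval $I$ of length one. Replacing $v$ by $|v|$ does not increase the quotient, so we fix a minimiser with $v\ge0$. It is a smooth function of $s$, being a combination of Bessel functions.

Let $\Theta>0$ solve $\Theta''=-v$ on $(0,1)$ with $\Theta(0)=\Theta(1)=0$. The Euler–Lagrange equation is
$$s^2\psi(s)=\lambda\int_0^s\Theta,\qquad\psi(1)=\beta v(1).\tag{2.3}$$
In particular $v(1)>0$, and we normalise $v(1)=1$. Put $\varrho=\Theta/s$ and $y=1-s$.

**Lemma 2.1.** *On $[0,1]$ the functions $v,\psi,\varrho$ are nonnegative and decreasing, and*
$$s\psi'=\lambda\varrho-2\psi,\qquad\lambda\varrho\le2\psi,\qquad|\varrho'|\le\tfrac12v(0),\qquad|\psi'|\le\tfrac\lambda6v(0).\tag{2.4}$$
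*Moreover $\psi=\beta(1+2y+\eta(y))$, where $\eta(0)=\eta'(0)=0$ and $0\le\eta''\le3\beta$. Finally,*
$$\frac{12\beta}{1+0.8\beta+0.1\beta^2}\le\lambda\le\frac{12\beta}{1+0.8\beta}.\tag{2.5}$$

*Proof.* From $(s\Theta'-\Theta)'=-sv$ and (2.3) we get
$$-\varrho'(s)=\int_0^1x\,v(sx)\,dx,\qquad\psi(s)=\lambda\int_0^1x\,\varrho(sx)\,dx .$$
These formulas and (2.3) give the monotonicity and (2.4). Differentiating twice gives $0\le\psi''\le\lambda\psi(0)/12$. Since $\varrho(1)=0$, we have $\psi(1)=\beta$ and $\psi'(1)=-2\beta$. Thus $\eta(0)=\eta'(0)=0$, $\eta$ is convex, and
$$v=1+\beta\Big(y+y^2+\int_0^y\eta\Big).\tag{2.6}$$
At $s=1$, (2.3) reads $12\beta/\lambda=6\int_0^1s(1-s)v\,ds$. Since $\eta\ge0$, this integral expression is at least $1+0.8\beta$. This is the upper bound in (2.5).

Next, $\psi(0)\le3\beta+\lambda\psi(0)/24$. Together with that upper bound, this yields
$$\eta''\le\frac{\lambda\psi(0)}{12\beta}\le\frac{6\lambda}{24-\lambda}\le3\beta .$$
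So $\int_0^y\eta\le\beta y^3/2$, and (2.6) gives the lower bound in (2.5). ∎

### 2.3. The other modes of the disk

Let $\mu^{(\ell)}$ be the lowest positive eigenvalue of $B$ with an eigenfunction $f(r)e^{i\ell\theta}$. Then $\mu^{(0)}=16\lambda$ and $\mu_4(B)=\min_{\ell\ge0}\mu^{(\ell)}$.

**Lemma 2.2.** *We have*
$$\mu^{(1)}\ge42(1+\beta),\qquad\mu^{(2)}\ge\frac{960(1-\sigma)(3+\sigma)}{80-(1-\sigma)^2},\qquad\mu^{(\ell)}\ge96(1-\sigma)\quad(\ell\ge3).$$

*Proof.* Let $j_\ell$ be the first positive zero of the Bessel function $J_\ell$, so that $j_0^2>5.78$, $j_1^2>14.68$ and $j_2^2>26.37$. Norms are taken in $L^2(B)$. For smooth $u=f(r)e^{i\ell\theta}$ with $\ell\ge1$ we claim that
$$\|u_z\|\ge\tfrac12j_{\ell-1}\|u\|.\tag{2.7}$$
Indeed, the function $g=-2z^{\ell-1}\int_r^1t^{1-\ell}f(t)\,dt$ lies in $H^1_0(B)$, has angular index $\ell-1$, and satisfies $g_{\bar z}=u$. Hence $\|u\|^2\le\|u_z\|\|g\|$ and $j_{\ell-1}\|g\|\le\|\nabla g\|=2\|u\|$, which proves (2.7).

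For $\ell\ge3$, two applications of (2.7) give $\mu^{(\ell)}\ge(1-\sigma)j_1^2j_2^2/4$.

For $\ell=1$, the eigenfunction $u$ is orthogonal to $z$, and $w=u_z$ is radial. Let $w_0$ be the mean of $w$. Then $e(u)\ge2(1+\beta)|\nabla w|^2$. The radial Poincaré inequality and (2.7) give
$$\|\nabla w\|^2\ge j_1^2\|w-w_0\|^2\ge\tfrac14j_0^2j_1^2\|u-w_0z\|^2\ge\tfrac14j_0^2j_1^2\|u\|^2 .$$

For $\ell=2$, the regular solutions of $\Delta^2u=\mu u$ have radial parts spanned by
$$f_1=r^2+\frac{\mu}{384}r^6+\cdots,\qquad f_2=r^4+\frac{\mu}{1920}r^8+\cdots .$$
The two boundary operators in (1.1) act on the radial part $r^p$ by
$$M[r^p]=p(p-1)+\sigma(p-4),\qquad V[r^p]=(p^2-4)(p-2)-4(1-\sigma)(p-1).$$
So the eigenvalues are the zeros of
$$d(\mu)=M[f_1]V[f_2]-V[f_1]M[f_2]=24(1-\sigma)(3+\sigma)-\frac{80-(1-\sigma)^2}{40}\,\mu+O(\mu^2).\tag{2.8}$$
This entire function has order less than one, and all its zeros are positive. By Hadamard's factorisation, their reciprocals sum to $-d'(0)/d(0)$. This gives the bound on $\mu^{(2)}$, by the classical method of Euler and Rayleigh. ∎

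**Lemma 2.3.** *(a) If $\sigma\le-3/7$, then $\mu_4(B)=\mu^{(0)}$. If $\sigma\ge-1/3$, then $\mu_4(B)<\mu^{(0)}$.*

*(b) Put $\varepsilon=\frac{1-\sigma}{8(1+\sigma)}$. For small $\varepsilon>0$ we have $\mu_4(B)=(1-\sigma)\Lambda(\varepsilon)$, with an eigenfunction $z^2(1+\varepsilon q(s,\varepsilon))$. Here $\Lambda$ and $q$ are analytic for $\varepsilon$ near $0$ and all $s$, and*
$$\Lambda(0)=48,\qquad q(s,0)=-8s+2s^2 .$$

*Proof.* (a) Let $\sigma\le-3/7$, that is, $\beta\le2/7$. By (2.5), $\mu^{(0)}<44.7$ and $\mu^{(0)}<42(1+\beta)$. The lower bound for $\mu^{(2)}$ decreases with $\sigma$ in this range and exceeds $45.2$ at $\sigma=-3/7$. Lemma 2.2 now gives the first claim.

If $\beta\ge1/3$, then $\mu^{(0)}>50$ by (2.5). On the other hand, the trial function $z^2(1-s/3)$ has Rayleigh quotient $480(2-\beta)/17<48$.

(b) At $\sigma=1$, the function (2.8) has a simple zero at $\mu=0$. By the implicit function theorem, $\mu^{(2)}=48(1-\sigma)+O((1-\sigma)^2)$, analytically in $\sigma$. By (2.5) and Lemma 2.2, this is $\mu_4(B)$ for $\sigma$ near $1$.

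The radial part of the eigenfunction is $f_1-af_2$ with $a=M[f_1]/M[f_2]$. Since $1-\sigma=16\varepsilon+O(\varepsilon^2)$, we find $a=8\varepsilon+O(\varepsilon^2)$ and $\mu^{(2)}/384=2\varepsilon+O(\varepsilon^2)$. ∎

### 2.4. Sublevel sets of harmonic quadratics

For $b,c\in\mathbb C$ let
$$P_{b,c}(z)=z^2+b\bar z+c,\qquad\phi(\alpha)=\operatorname{Re}\big(ce^{-i\alpha}-\tfrac14b^2e^{-3i\alpha}\big).$$

**Lemma 2.4.** *For every $t>0$,*
$$A\big(\{|P_{b,c}|<t\}\big)=\frac1{2\pi}\int_0^{2\pi}\big(t^2-\phi(\alpha)^2\big)_+^{1/2}\,d\alpha\le t .\tag{2.9}$$
*Moreover, there is an absolute constant $c_0>0$ such that*
$$\int_{\mathbb C}\big(1-|P_{b,c}|^2\big)_+\,dA\le\frac23-c_0\min\{1,\,|c|^2+|b|^4\}.\tag{2.10}$$

*Proof.* Write $P=P_{b,c}$, $z=e^{i\alpha/2}(\zeta_1+i\zeta_2)$ and $be^{-3i\alpha/2}=b_1+ib_2$. Then
$$\operatorname{Re}(e^{-i\alpha}P)=\zeta_1^2-\zeta_2^2+b_1\zeta_1+b_2\zeta_2+\operatorname{Re}(ce^{-i\alpha}),$$
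and the critical value of this quadratic is $\phi(\alpha)$. For $\xi,\delta>0$, the integral
$$\int\exp\big(i\xi\operatorname{Re}(e^{-i\alpha}P)-\delta|z|^2\big)\,dA$$
is a product of two Gaussian integrals. Its modulus is at most $1/\xi$, and it tends to $e^{i\xi\phi(\alpha)}/\xi$ as $\delta\to0$.

Let $G\in C_c^\infty(\mathbb C)$. Fourier inversion in polar coordinates and dominated convergence give
$$\int G(P)\,dA=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^\infty\hat G(\xi e^{i\alpha})e^{i\xi\phi(\alpha)}\,d\xi\,d\alpha .$$
Since $\phi(\alpha+\pi)=-\phi(\alpha)$, we may integrate over all $\xi\in\mathbb R$ and divide by two. One-dimensional Fourier inversion then yields
$$\int G(P)\,dA=\frac1{4\pi}\int_0^{2\pi}\!\!\int_{\mathbb R}G\big(e^{i\alpha}(\phi(\alpha)+i\tau)\big)\,d\tau\,d\alpha .$$
Both sides define Radon measures, so the identity also holds for the indicator function of a disk. This is (2.9).

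Integrating (2.9) in $t^2$, we see that the left side of (2.10) equals $\frac23$ times the mean of $(1-\phi^2)_+^{3/2}$. Now $(1-\phi^2)_+^{3/2}\le1-\min\{1,\phi^2\}$.

Write $\phi=N\phi_0$, where $N^2=|c|^2/2+|b|^4/32$ and $\phi_0^2$ has mean one. Then $\min\{1,\phi^2\}\ge\min\{1,N^2\}\min\{1,\phi_0^2\}$. The function $\phi_0$ ranges over a compact set of nonzero trigonometric polynomials, so the mean of $\min\{1,\phi_0^2\}$ has a positive lower bound. This proves (2.10). ∎

## 3. Proof of the main result

### 3.1. The radial case

By Lemma 2.3(a), part (i) of Theorem 1.1 follows from the next result.

**Theorem 3.1.** *If $\sigma\le-1/3$ and $|\Omega|=\pi$, then $\mu_4(\Omega)\le\mu^{(0)}$. Equality implies that $\Omega$ is a disk.*

*Proof.* Here $\beta\le1/3$. Extend the function $U$ of Section 2.2 to $[0,\infty)$ by setting $v=s^{-\beta}$ for $s\ge1$. Then $U\in C^2$, and $m=0$ on $[1,\infty)$. Both $v$ and $\psi$ are positive, decreasing and convex on $[0,\infty)$, because at $s=1$ the derivative $\psi'$ jumps upwards, from $-2\beta$ to $-\beta(1+\beta)$.

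On $[0,1]$, formula (2.6) gives
$$m/\beta=y(2y-1)+\beta y(1+y)+\beta\int_0^y\eta-(1-y)\eta .$$
We have $0\le\eta\le\frac32\beta y^2$ and, by convexity, $\int_0^y\eta\le y\eta/2$. Therefore
$$m/\beta\ge y(2y-1)+\beta y\big(1-\tfrac12y+\tfrac32y^2\big)\ge-\tfrac18\qquad(0\le y\le1),\tag{3.1}$$
$$|m|/\beta\le y|2y-1|+\beta y(1+y)\qquad(0\le y\le\tfrac45).\tag{3.2}$$

**Step 1 (the trial function).** Place the centroid of $\Omega$ at the origin, and consider the vector field
$$N(p)=\int_\Omega U(|x-p|^2)\,x\,dA,\qquad p\in\mathbb R^2 .$$
As $|p|\to\infty$, uniformly for $x\in\Omega$,
$$U(|x-p|^2)=U(|p|^2)+v(|p|^2)\big(-2p\cdot x+o(|p|)\big).$$
Hence $N(p)\cdot p<0$ for large $|p|$, and $N$ has a zero by Brouwer's theorem. Move the origin to this zero, and let $c$ be the mean of $U(|z|^2)$ on $\Omega$. Then $u=U(|z|^2)-c$ is nonzero and $\Pi u=0$. By (2.1),
$$\big(\mu_4(\Omega)-16\lambda\big)\int_\Omega u^2\,dA\le16\int_\Omega W(|z|^2)\,dA,\qquad W=E-\lambda(U-c)^2 .\tag{3.3}$$

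**Step 2 (reduction to annuli).** We claim that $W'/v=E'/v-2\lambda(U-c)$ is strictly decreasing. Since $E\in C^1$, it suffices to prove, for $s\ne1$, that
$$E''+E'\psi/v<2\lambda v^2 .\tag{3.4}$$
For $s>1$ the left side equals $2\beta^2(1-\beta^2)v^2/s^2$, and (3.4) follows from (2.5).

For $s<1$, (2.4) gives $m'=(1-\beta)\psi-\lambda\varrho$. Hence
$$E'=-2\lambda m\varrho-2(1-\beta)s\psi^2,$$
$$E''=\big[2\lambda^2\varrho^2-2(1-\beta)(\lambda\varrho\psi+\psi^2)\big]+2\lambda m|\varrho'|+4(1-\beta)s\psi|\psi'| .$$
Lemma 2.1 and $\beta\le1/3$ give
$$\lambda<3.16,\qquad1\le v\le v(0)\le1+2\beta+\tfrac12\beta^2<1.73,\qquad\psi\le\tfrac76,\qquad s\psi\le\beta\big(\tfrac98+\tfrac2{27}\big)<1.2\beta .$$
By (2.6), $v\ge y(1+2\beta)$, and so $\varrho\le yv(0)/2\le0.52\,v$. We now estimate the four terms in (3.4), using (2.4).

- Since $\psi\ge\lambda\varrho/2$, the square bracket is at most $\frac12(1+3\beta)\lambda^2\varrho^2\le0.86\,\lambda v^2$.
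- Since $m\le\beta v$, we have $2\lambda m|\varrho'|\le\lambda\beta v\,v(0)\le0.58\,\lambda v^2$.
- We have $4(1-\beta)s\psi|\psi'|\le0.8\,\beta(1-\beta)\lambda v(0)\le0.31\,\lambda v^2$.
- By (3.1), $E'\psi/v\le\lambda\beta\varrho\psi/(4v)\le0.06\,\lambda v^2$.

The constants add up to $1.81$, which proves (3.4).

Thus $W$ is either strictly decreasing, or strictly increasing and then strictly decreasing. Also $W\to-\infty$ as $s\to\infty$. So there are $t\ge0$ and $k\in\mathbb R$ such that $W>k$ on $(t,t+1)$ and $W<k$ outside $[t,t+1]$. By (2.2),
$$\int_\Omega W\,dA\le\int_t^{t+1}W\,ds\le G(t):=\int_t^{t+1}E\,ds-\lambda\operatorname{Var}_{[t,t+1]}U .\tag{3.5}$$
We have $G(0)=0$. In the next two steps we show that $G(t)<0$ for all $t>0$.

Write $g_t(x)=g(t+x)$ for $x\in[0,1]$, and $\bar v=\int_0^1v_t$. We shall use the identity
$$\int_0^1g\,dx-6\int_0^1x(1-x)g\,dx=\frac12\int_0^1x^2(1-x)^2\,dg'(x)\qquad(g\text{ convex}).\tag{3.6}$$

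**Step 3 (small holes: $0<t\le1/5$).** Put $\Delta=v(t)-v(t+1)=\int_0^1\psi_t$. Direct differentiation gives
$$G'(t)=E(t+1)-E(t)+\lambda\bar v\int_0^1x(1-x)\psi_t\,dx .$$
By (3.6), the last integral is at most $\Delta/6$. By convexity, $v(t)+v(t+1)\ge2\bar v$. Since $m(t+1)=0$, it follows that
$$G'(t)\le-m(t)^2+\Delta\,\bar v\,\big(\tfrac\lambda6-2\beta(1-\beta)\big).$$
From (2.5) and (2.6),
$$\tfrac\lambda6-2\beta(1-\beta)\le2\beta^2\,\frac{1+4\beta}{5+4\beta}\le\tfrac{14}{19}\beta^2,\qquad\Delta\le v(0)-1\le\tfrac{13}6\beta,\qquad\bar v\le\int_0^1v\le1.3 .$$
So the second term in the bound for $G'$ is less than $2.1\beta^3$. On the other hand, (3.1) with $y\ge4/5$ gives
$$m(t)^2\ge\beta^2(0.48+1.248\beta)^2\ge4\cdot0.48\cdot1.248\,\beta^3>2.3\beta^3 .$$
Therefore $G'<0$ on $[0,1/5]$.

**Step 4 (large holes: $t\ge1/5$).** In this step norms are taken in $L^2(0,1)$. Set
$$R_1=\frac1{\bar v^2}\Big(\frac{\|\psi_t\|^2}{\pi^2}+\frac{\|m_t\|^2}{\beta(1-\beta)}\Big),\qquad R_2=\frac{\sup|\psi_t'|}{30\,\bar v},\qquad R_0=0.2\beta+0.7\beta^2 .$$
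We show below that
$$R_1+R_2<R_0 .\tag{3.7}$$

First we deduce $G(t)<0$ from (3.7). The Poincaré inequality on $(0,1)$ gives
$$\int_t^{t+1}E\le\beta(1-\beta)\bar v^2(1+R_1).$$
Projecting $U_t$ onto $x-\frac12$ and using (3.6), we get
$$12\operatorname{Var}_{[t,t+1]}U\ge\Big(6\int_0^1x(1-x)v_t\,dx\Big)^2\ge\bar v^2(1-R_2/2)^2\ge\bar v^2(1-R_2).$$
By (2.5), $\lambda\ge12\beta(1-\beta)/(1-R_0)$. Finally, (3.7) implies $(1+R_1)(1-R_0)<1-R_2$. Together these give $G(t)<0$.

To prove (3.7), recall that $\bar v\ge v(t+\frac12)$ by convexity, and that $\eta\le y^2/2$.

*Case $1/5\le t\le1/2$.* Here $\bar v\ge1$ and $|\psi_t'|\le\beta(2+2.4\beta)$. Moreover,
$$\|\psi_t\|^2\le\beta^2\Big(\tfrac15+\int_0^{4/5}\big(1+2y+\tfrac12y^2\big)^2dy\Big)\le3.355\,\beta^2 .$$
The norms of $y(2y-1)$ and $y(1+y)$ in $L^2(0,\frac45)$ are less than $0.153$ and $0.665$. Hence, by (3.2),
$$\frac{R_1+R_2}\beta\le\frac{2+2.4\beta}{30}+0.34\,\beta+\frac{(0.153+0.665\beta)^2}{1-\beta}.\tag{3.8}$$

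*Case $t\ge1/2$.* Put $v_*=\min\{1,v(t)\}$. Then
$$\bar v\ge(3/2)^{-1/3}v_*\ge0.87\,v_*,\qquad\psi_t\le\tfrac{17}8\beta v_*,\qquad|\psi_t'|\le\tfrac52\beta v_* .$$
Also $m_t=0$ if $t\ge1$. If $t<1$, then (3.2) on $(0,\frac12)$ gives $\|m_t\|\le\beta(0.065+0.282\beta)$. Hence
$$\frac{R_1+R_2}\beta\le0.096+0.61\,\beta+1.33\,\frac{(0.065+0.282\beta)^2}{1-\beta}.\tag{3.9}$$

The right sides of (3.8) and (3.9) are convex in $\beta$. Both are less than $0.11$ at $\beta=0$ and less than $0.42$ at $\beta=1/3$. The affine function $R_0/\beta$ takes the values $0.2$ and $13/30>0.43$ at these points. This proves (3.7).

**Step 5 (conclusion).** By (3.3) and (3.5), $\mu_4(\Omega)\le16\lambda$. Equality forces $t=0$ and equality in (2.2). Then $\Omega$ coincides with a unit disk up to a null set. Being Lipschitz, it is that disk. ∎

### 3.2. Poisson ratios close to one

*Proof of Theorem 1.1(ii).* Let $\varepsilon,\Lambda,q$ be as in Lemma 2.3(b). Throughout, $\varepsilon$ is small and $C$ denotes absolute constants. Fix a smooth radial cut-off $\chi$ that equals $1$ for $|z|\le2$ and $0$ for $|z|\ge3$. For $b,c\in\mathbb C$ define
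$$F=F_{b,c}=P_{b,c}+\varepsilon Z_b,\qquad Z_b=\chi\cdot\Big(z^2q(s,\varepsilon)-\frac{8b}{\sqrt{1+|b|^2}}\,\bar zs\Big).$$
The functions $Z_b$ are bounded in $C^2(\mathbb C)$, uniformly in $b$ and $\varepsilon$. On $B$, the function $F_{0,0}$ is a fundamental mode. The second term of $Z_b$ is what will produce the negative sign in (3.13).

Put
$$W=\frac{e(F)}{1-\sigma}-\Lambda|F|^2=4|2+\varepsilon(Z_b)_{zz}|^2+4\varepsilon^2|(Z_b)_{\bar z\bar z}|^2+\varepsilon|(Z_b)_{z\bar z}|^2-\Lambda|F|^2 .$$
The last expression is smooth in $(z,b,c,\varepsilon)$, also at $\varepsilon=0$. Let $k(\varepsilon)=-32+O(\varepsilon)$ be its value when $b=c=0$ and $|z|=1$. Define
$$J(b,c,\varepsilon)=k(\varepsilon)+\int_{\mathbb C}\big(W-k(\varepsilon)\big)_+\,dA .$$

**Step 1 (orthogonality).** The map
$$(p,b,c)\mapsto L=P_{b,c}(z-p)-z^2=-2pz+b\bar z+(p^2-b\bar p+c)$$
is a homeomorphism of $\mathbb C^3$ onto $\mathcal A$. The condition $\Pi[F_{b,c}(\cdot-p)]=0$ reads
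$$L=-\Pi\big[z^2+\varepsilon Z_b(\cdot-p)\big].$$
The right side is a bounded continuous function of $L$, so Brouwer's theorem provides a solution. Move the origin to $p$. The function $F$ is nonzero on $\Omega$, since $F_{zz}=2+O(\varepsilon)$. By (2.1) and (2.2),
$$\Big(\frac{\mu_4(\Omega)}{1-\sigma}-\Lambda\Big)\int_\Omega|F|^2\,dA\le\int_\Omega W\,dA\le J(b,c,\varepsilon).\tag{3.10}$$
We shall prove that, for small $\varepsilon>0$, $J(0,0,\varepsilon)=0$ and $J(b,c,\varepsilon)<0$ for all $(b,c)\ne(0,0)$.

**Step 2 (parameters away from zero).** Write $P=P_{b,c}$. At $\varepsilon=0$ we have $W-k=48(1-|P|^2)$, so (2.10) gives
$$J(b,c,0)\le-48c_0\min\{1,\,|c|^2+|b|^4\}.\tag{3.11}$$
For $\varepsilon>0$, the inequality $|F|^2\ge(1-\varepsilon)|P|^2-\varepsilon|Z_b|^2$ yields
$$W-k\le(48-C\varepsilon)(t^2-|P|^2),\qquad1\le t^2\le1+C\varepsilon .$$
By (2.9),
$$\int(t^2-|P|^2)_+\,dA\le\int(1-|P|^2)_+\,dA+t(t^2-1).$$
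Hence, uniformly in $b,c\in\mathbb C$,
$$J(b,c,\varepsilon)\le J(b,c,0)+C\varepsilon .\tag{3.12}$$

**Step 3 (parameters near zero).** For small $(b,c,\varepsilon)$, the function $W-k$ is $C^1$-close to $48(1-|z|^4)$ on $\{|z|\le3\}$ and is negative outside that set. So $\{W>k\}$ is a star-shaped domain whose radial function depends smoothly on $(b,c,\varepsilon)$. Thus $J$ is smooth near $(0,0,0)$. When $b=c=0$ this domain is $B$, and therefore $J(0,0,\varepsilon)=\int_BW\,dA=0$.

Rotating $z$ shows that $J(e^{3i\alpha}b,e^{2i\alpha}c,\varepsilon)=J(b,c,\varepsilon)$. Consequently the Taylor expansion of $J$ in $(b,c)$ has no linear terms, and its quadratic terms are multiples of $|b|^2$ and $|c|^2$. Let $\gamma(\varepsilon)$ be the coefficient of $|b|^2$. We claim that
$$\gamma(\varepsilon)=-64\varepsilon+O(\varepsilon^2).\tag{3.13}$$

Take $c=0$ and $b$ real. For $|z|\le2$ we have $F=F_{0,0}+bH+O(b^3)$, where $H=\bar z-8\varepsilon z\bar z^2$. Hence
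$$W=W_0(s)+2bW_1(s)\cos3\theta+b^2W_2(s)+O(b^3).$$
The boundary of $\{W>k\}$ is given by $s=1+2bW_1(1)\cos3\theta/|W_0'(1)|+O(b^2)$. Integration then gives
$$\gamma=\int_0^1W_2\,ds+\frac{W_1(1)^2}{|W_0'(1)|}.$$
Up to $O(\varepsilon^2)$, Lemma 2.3(b) gives
$$F_{0,0}=z^2\big(1+\varepsilon(-8s+2s^2)\big),\quad(F_{0,0})_{zz}=2+\varepsilon(-48s+24s^2),\quad(F_{0,0})_{z\bar z}=\varepsilon z^2(16s-24).$$
Moreover $H_{zz}=0$ and $H_{z\bar z}=-16\varepsilon\bar z$, and the $\bar z\bar z$-derivatives of $F_{0,0}$ and $H$ are $O(\varepsilon)$. So, again up to $O(\varepsilon^2)$,
$$
\begin{aligned}
W_0&=16+16\varepsilon(-48s+24s^2)+\varepsilon(24s-16s^2)^2-\Lambda s^2\big(1+2\varepsilon(-8s+2s^2)\big),\\
W_1(1)&=128\varepsilon-\Lambda(1-14\varepsilon),\\
W_2&=256\varepsilon s-\Lambda s(1-16\varepsilon s).
\end{aligned}
$$
Since $\Lambda=48+O(\varepsilon)$, we obtain, to the same order,
$$|W_0'(1)|=2\Lambda-1408\varepsilon,\qquad W_1(1)=-\Lambda+800\varepsilon,\qquad\int_0^1W_2\,ds=-\frac\Lambda2+384\varepsilon .$$
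Thus $\gamma=(-\Lambda/2+384\varepsilon)+(\Lambda/2-448\varepsilon)+O(\varepsilon^2)$, which is (3.13).

The function $\varepsilon^{-1}\big(J(b,c,\varepsilon)-J(b,c,0)\big)$ is smooth up to $\varepsilon=0$, has the same rotation invariance as $J$, and vanishes when $b=c=0$. By (3.13), there is $\delta\in(0,1)$ such that it is at most $-32|b|^2+C|c|^2$ whenever $|b|,|c|,\varepsilon\le\delta$. With (3.11), and for small $\varepsilon>0$, this gives
$$J(b,c,\varepsilon)\le-32\varepsilon|b|^2-24c_0|c|^2\qquad(|b|,|c|\le\delta).$$

**Step 4 (conclusion).** If $\max\{|b|,|c|\}>\delta$, then (3.11) and (3.12) give $J\le-48c_0\delta^4+C\varepsilon$. So there is an absolute constant $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, we have $J<0$ unless $b=c=0$, in which case $J=0$.

Now (3.10) gives $\mu_4(\Omega)\le(1-\sigma)\Lambda=\mu_4(B)$. Equality forces $b=c=0$ and equality in (2.2), and then $\Omega$ is a disk. ∎

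### 3.3. The bound for all Poisson ratios

*Proof of Theorem 1.2.* After a translation, $z^2-\Pi z^2=P_{b,c}$ for some $b,c$. Its energy density is $16(1-\sigma)$. By (2.9),
$$\int_\Omega|P_{b,c}|^2\,dA\ge\int_0^12t(1-t)\,dt=\tfrac13 .$$
Hence $\mu_4(\Omega)\le48(1-\sigma)$.

After another translation, $u=|z|^2-\Pi|z|^2$ has the form $s-c$. Its energy density is $8(1+\sigma)$. Since $A(\{|u|<t\})\le2t$, we have $\int_\Omega u^2\,dA\ge1/12$. Hence $\mu_4(\Omega)\le96(1+\sigma)$.

It remains to compare $T=96\min\{1-\beta,2\beta\}\le64$ with $\mu_4(B)$. Treating $\beta\le1/3$ and $\beta\ge1/3$ separately, (2.5) and Lemma 2.2 give $T/\mu^{(\ell)}\le1.28$ for all $\ell\ne2$. For $\ell=2$ and $\sigma\ge-1/3$, Lemma 2.2 gives $T/\mu^{(2)}\le4/(3+\sigma)$. For $\sigma\le-1/3$ it gives $\mu^{(2)}>43$, so that $T/\mu^{(2)}<3/2$. ∎

## 4. Final remarks

### 4.1. Thin shells in higher dimensions

In the plane and for $\sigma=0$, the eigenvalues of the thin sets $\omega_h$ stay bounded as $h\to0$ [8]. Hence $|\omega_h|^2\mu_4(\omega_h)\to0$, and such sets are far from optimal. In higher dimensions thin sets can beat the ball.

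*Proof of Theorem 1.3.* Put $\delta=1+(n-1)\sigma$, and let $D_0^2u$ be the trace-free part of the Hessian. The energy density equals
$$(1-\sigma)|D_0^2u|^2+\tfrac\delta n(\Delta u)^2 .$$
Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. Let $Q$ be the component of $|x|^2$ orthogonal in $L^2(\Omega)$ to the affine functions. We claim that
$$\lim_{\delta\to0^+}\frac{\mu_{n+2}(\Omega)}\delta=\frac{4n|\Omega|}{\|Q\|^2_{L^2(\Omega)}}.\tag{4.1}$$
The trial function $Q$ gives the upper bound.

For the lower bound we use Nečas' inequality $\|g\|_{L^2}\le C(\|g\|_{H^{-1}}+\|\nabla g\|_{H^{-1}})$, which holds on bounded Lipschitz domains [15]. We apply it to $g=\Delta w$, using $\operatorname{div}D_0^2w=(1-\frac1n)\nabla\Delta w$. This gives
$$\|w\|_{H^2}\le C\big(\|D_0^2w\|_{L^2}+\|w\|_{H^1}\big).$$
The kernel of $D_0^2$ is spanned by $Q$ and the affine functions. By compactness, $\|w\|_{H^2}\le C\|D_0^2w\|_{L^2}$ for all $w$ orthogonal to this kernel.

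Now let $u=aQ+w$ with such a $w$, and let $\tau\in(0,1)$. For small $\delta$, the energy of $u$ is at least
$$(1-\tau)\,4n\delta|\Omega|\,a^2+\big(C^{-1}-C\delta/\tau\big)\|w\|_{H^2}^2 ,$$
while $\|u\|_{L^2}^2=a^2\|Q\|_{L^2}^2+\|w\|_{L^2}^2$. Letting $\delta\to0$ and then $\tau\to0$ proves (4.1).

The shell $S=\{R<|x|<R'\}$ with $R'^n=R^n+1$ has the volume of the unit ball. On this shell,
$$\frac{\|Q\|_{L^2}^2}{|S|}\le(R'^2-R^2)^2\le\frac4{n^2}R^{4-2n}.$$
For $n\ge3$ the right side tends to zero as $R\to\infty$. It suffices to fix a large $R$ and apply (4.1) to $S$ and to $B^n$. ∎

### 4.2. The remaining Poisson ratios

We expect (1.2) to hold in the plane for every $\sigma\in(-1,1)$. At $\sigma=0$, Theorem 1.2 gives $|\Omega|^2\mu_4(\Omega)\le48\pi^2$. The expected sharp constant is $\mu_4(B)$, which is at least $2880/79>36.4$ by (2.5) and Lemma 2.2, and is numerically about $37.9$.

The construction of Section 3.2 suggests a route to the general case. Whenever the fundamental mode of the disk has angular index two, it is enough to find a family of trial functions that satisfies the orthogonality conditions and has $J\le0$. This is an inequality in the two complex parameters $(b,c)$, in which $\Omega$ no longer appears. Lemma 2.4 controls it for all $(b,c)$ when the trial functions are close to harmonic quadratics. We do not have a substitute for that lemma away from $\sigma=1$.
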